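\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\phib}{\phi_{\rm B}}
\newcommand{\phil}{\phi_{\rm L}}
\newcommand{\wperp}{\omega_{\perp}}

\begin{document}

\title{Quasicontinuous guided atom laser: phonon gain spectrum and a stricter flux limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flux up to which a radiofrequency outcoupled, horizontally guided atom laser stays monochromatic. The known limit on the outcoupling rate, $\Gamma\simeq0.22\,\omega_z\Lambda^{-1/3}$, comes from bound dressed states [Bernard A \textit{et al.} 2011 \textit{New J. Phys.} \textbf{13} 065015]. Here $\omega_z$ is the axial trap frequency and $\Lambda$ the chemical potential in units of $\hbar\omega_z$. We show that the same quasi-1D model contains a stricter limit, because the beam becomes supersonic inside its source and amplifies phonons there. The gain spectrum is obtained in closed form for large $\Lambda$. For a source of $N_0\gg\Lambda^2$ atoms, it imposes $\Gamma\lesssim C\,\omega_z\Lambda^{-1}\ln(N_0/\Lambda^2)$, with an explicit $C\leq9/8\pi$. This limit is attained for chemical potentials up to $7/4$ of the radial trap quantum. Above that value, and beyond a critical detuning, the emission is unstable however weak the coupling.
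\end{abstract}

\pacs{03.75.Pp, 03.75.Kk, 67.85.De}

\section{\label{intro}Introduction}

A weak radiofrequency (rf) field can turn a trapped Bose-Einstein condensate (BEC) into the source of a long coherent beam \cite{Bloch,Review}. If the beam is launched into a horizontal guide \cite{Guerin}, it keeps a fixed de Broglie wavelength, which makes it a natural probe for transport experiments. The useful flux of such a guided atom laser (GAL) is the flux that it delivers at one well defined energy.

The flux of rf atom lasers is usually held to be limited by bound dressed states, which appear when the atoms are coupled back before they have left the resonance \cite{Shutdown,Debs}. Bernard \textit{et al.} \cite{Bernard} worked out this criterion for the GAL. They found a maximal outcoupling rate
\begin{equation}
\Gamma_{\rm max}\simeq0.22\,\frac{\omega_z}{\Lambda^{1/3}}\;,\qquad \Lambda=\frac{\tmu}{\hbar\omega_z}\gg1\;,
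\label{old}
\end{equation}
where $\tmu$ is the chemical potential measured from the transverse zero-point energy. Later treatments of this type of outcoupler rest on the same mechanism \cite{Review,Arnold}, and to our knowledge (\ref{old}) is still the best limit available for the GAL. Strong-field outcouplers \cite{Bolpasi} work on another principle and are not considered here.

Equation~(\ref{old}) supposes that the BEC acts on the extracted atoms as a passive potential. But the beam has to flow through the BEC, and relative motion of two condensates is known to be unstable \cite{Law,Tercas,Ishino,Hamner}. Collectively enhanced scattering of fast outcoupled atoms has also been observed \cite{Chikkatur}. These works provide the mechanism used below, but not the gain of an accelerating beam or the resulting flux limit. The instabilities reported so far in helium atom lasers are of a different kind, as they require unequal scattering lengths \cite{Dall,Dennis}. So is the Cherenkov pattern of \cite{Henson}, where the BEC is a rigid obstacle.

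Here we let the BEC respond, and calculate the amplification of its phonons by the beam. The calculation reduces to a resonant crossing of the type solved by Rosenbluth for inhomogeneous plasmas \cite{Rosenbluth}. It has two consequences. First, amplified vacuum noise spoils the beam unless
\begin{equation}
\Gamma\lesssim\frac{9}{8\pi}\,\frac{\omega_z}{\Lambda}\,\ln\frac{N_0}{\Lambda^2}\;.
\label{new}
\end{equation}
The exponent $1/3$ of (\ref{old}) is thus replaced by $1$, and we show that this exponent cannot be improved for the noise considered. Second, the trap returns the phonons to the amplifier. In part of the parameter space this makes the emission unstable at any flux, so that the limit bears on the number of atoms extracted.

Section~\ref{model} recalls the model and defines the asymptotic regime in which the results are derived. The gain spectrum is obtained in section~\ref{gain} and the flux limitations in section~\ref{limits}. Section~\ref{conclusion} discusses their scope.

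\section{\label{model}The rf guided atom laser: model and regime of interest}

\subsection{Geometry and stationary emission}

We use the quasi-1D model of \cite{Bernard}. The trapped atoms (B) feel the axial potential $V(z)=m\omega_z^2z^2/2$, whereas the outcoupled atoms (L) move freely along a guide of radial frequency $\wperp$. For a coupling strength $\Omega$ and a detuning $\delta$ from the resonance at the trap centre,
\begin{eqnarray}
\rmi\hbar\,\partial_t\phib&=&\Big[-\frac{\hbar^2}{2m}\partial_z^2+V-\hbar\delta+U(n)\Big]\phib-\frac{\hbar\Omega}{2}\phil\;,\label{GPB}\\
\rmi\hbar\,\partial_t\phil&=&\Big[-\frac{\hbar^2}{2m}\partial_z^2+U(n)\Big]\phil-\frac{\hbar\Omega}{2}\phib\;.\label{GPL}
\end{eqnarray}
Here $n=|\phib|^2+|\phil|^2$ is the total linear density, $a$ the scattering length and $U(n)=\hbar\wperp(\sqrt{1+4an}-1)$ the mean-field energy \cite{Gerbier04}.

The BEC contains $N_0$ atoms and has the Thomas-Fermi profile $U=\tmu-V(z)$ for $|z|<R$, with $V(R)=\tmu$. Atoms of energy $E=\tmu-\hbar\delta$ are released at the points $\pm z_E$ where $V=\hbar\delta$. At weak coupling, the flux on each side is \cite{Bernard,Gerbier01}
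\begin{equation}
\Fl=N_0\Gamma=\frac{\pi\hbar\Omega^2\,n(z_E)}{2V'(z_E)}\;.
\label{flux}
\end{equation}
We describe the side $z>0$. Beyond $z_E$, the beam has the velocity $w=[2(E-U)/m]^{1/2}$ and the density $\Fl/w$.

Three local properties of the BEC will be needed: the coupling constant $g=\rmd U/\rmd n$, the sound velocity $c=(gn/m)^{1/2}$ and the slope $s=\rmd(mc^2)/\rmd U$. With $x=1+U/\hbar\wperp$, they read
\begin{equation}
g=\frac{2a\hbar\wperp}{x}\;,\qquad mc^2=\hbar\wperp\frac{x^2-1}{2x}\;,\qquad s=\frac{1+x^{-2}}{2}\;.
\label{eos}
\end{equation}
The variable $x$ decreases from $M=1+\tmu/\hbar\wperp$ at the centre to $1$ at the edge. Thus $M$ is the full chemical potential in units of $\hbar\wperp$.

Since $w$ vanishes at $z_E$ and $c$ vanishes at $R$, the beam always has a sonic point $z_s$ in between. The condition $w=c$ gives
\begin{equation}
5x_s-1/x_s=4\,(M-\delta/\wperp)\;.
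\label{sonic}
\end{equation}

\subsection{\label{hyp}Hypotheses and scaling limit}

The analysis rests on the following choices.
\begin{enumerate}
\item The BEC is not assumed to follow adiabatically. The fluctuations of both fields are treated in Bogoliubov theory, and no atoms arrive from the far ends of the guide.
\item We take $\Lambda\to\infty$ at fixed $M$, $\hbar\delta/\tmu\in(0,1)$, $\Omega/\omega_z$ and $N_0/\Lambda^2$. The last ratio is set by $a$. Formulas for large $\ell=\ln(N_0/\Lambda^2)$ are obtained afterwards.
\item We consider fluctuations in a frequency band $0<\omega_1\leq\omega\leq\omega_2<E/\hbar$. It is fixed in units of $\tmu/\hbar$, but may cover as much of $(0,E/\hbar)$ as one wishes. The narrow linewidth of the carrier, studied in \cite{Johnsson}, lies outside this band.
\end{enumerate}
Bound dressed states appear for $\Omega\sim(\delta\,\omega_z^2)^{1/3}\sim\omega_z\Lambda^{1/3}$ \cite{Bernard}. Our regime is therefore deep inside the usual weak coupling domain, and (\ref{flux}) applies. It gives $\Gamma\sim\omega_z/\Lambda$, so that the depletion of the BEC during one trap period is negligible.

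\section{\label{gain}Gain spectrum: amplification \textit{vs} phonon frequency}

\subsection{Theoretical framework}

Consider a Bogoliubov excitation of the BEC, which we call a phonon at any frequency $\omega$. Its local wave number $k$ is given by
\begin{equation}
\frac{\hbar^2k^2}{2m}=mc^2(y-1)\;,\qquad y=\Big[1+\Big(\frac{\hbar\omega}{mc^2}\Big)^2\Big]^{1/2}.
\label{disp}
\end{equation}
An atom of the beam can absorb or emit this phonon. It then joins the upper or lower sideband, of energy $E\pm\hbar\omega$ and velocity $w_\pm=(w^2\pm2\hbar\omega/m)^{1/2}$. Momentum conservation requires $m(w_\pm-w)=\pm\hbar k$, that is
\begin{equation}
w=\frac{\omega}{k}\mp\frac{\hbar k}{2m}\;,\qquad w_\pm=\frac{\omega}{k}\pm\frac{\hbar k}{2m}\;,\qquad w\,w_\pm=c^2\;.
\label{kin}
\end{equation}
Squaring the first relation and using (\ref{disp}), we obtain
\begin{equation}
E\pm\frac{\hbar\omega}{2}=U+\frac12\sqrt{m^2c^4+\hbar^2\omega^2}\;.
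\label{res}
\end{equation}
The right-hand side increases with $U$ and equals $\hbar\omega/2$ at $U=0$. For $0<\hbar\omega<E$, each sign therefore selects exactly one position $z_\pm$. Evaluating the right-hand side at $z_E$ and at $z_s$ shows that
\begin{equation}
z_E<z_+<z_s<z_-<R\;.
\end{equation}
A phonon travelling outwards thus meets an absorber in the subsonic part of the beam, and then an amplifier in the supersonic part.

\subsection{Semiclassical solution}

Let $b$ be the annihilation amplitude of the outgoing phonon, $A_+$ that of an upper sideband atom, and $A_-$ the \textit{creation} amplitude of a lower sideband atom. All are normalized to unit flux. As derived in \ref{appA}, the linearized equations reduce for large $\Lambda$ to
\begin{equation}
\rmi\frac{\rmd b}{\rmd z}=\sum_\pm\kappa_\pm A_\pm\,\rme^{\rmi\int\Delta_\pm\rmd z}\;,\qquad
\pm\rmi\frac{\rmd A_\pm}{\rmd z}=\kappa_\pm b\,\rme^{-\rmi\int\Delta_\pm\rmd z}\;,
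\label{cme}
\end{equation}
where $\Delta_\pm=\pm m(w_\pm-w)/\hbar-k$ is the momentum mismatch. At the resonances,
\begin{equation}
\kappa_\pm^2=\frac{g\Fl k}{2\hbar c^2y}\;,\qquad
\frac{\rmd\Delta_\pm}{\rmd z}=-\frac{V'k}{2mc^2y}\,(s+2y)\;.
\label{kappa}
\end{equation}

Each resonance extends over a length of order $R\Lambda^{-1/2}$, so the two can be treated separately. The crossing is solved to all orders in $\kappa_\pm$ in \ref{appB}. It multiplies the phonon flux by $\exp(-G_+)$ at $z_+$ and by $\exp(G_-)$ at $z_-$, with $G_\pm=2\pi\kappa_\pm^2/|\rmd\Delta_\pm/\rmd z|$. From (\ref{kappa}),
\begin{equation}
G_\pm(\omega)=\frac{2\pi m\,g\,\Fl}{\hbar V'\,(s+2y)}\bigg|_{z=z_\pm}\;.
\label{G}
\end{equation}
This is the central formula of the paper. For the harmonic trap it becomes (see \ref{appC})
\begin{equation}
G_\pm=\frac{\Lambda\Gamma}{\omega_z\,C(x_\pm,\omega)}\;,\qquad
C(x,\omega)=\frac{15\,x\,(s+2y)}{8\pi(2M+3)}\sqrt{\frac{M-x}{M-1}}\;.
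\label{GC}
\end{equation}
The gain is therefore of order unity as soon as $\Gamma\sim\omega_z/\Lambda$, i.e.~for $\Omega\sim\omega_z$.

At low frequency both resonances approach the sonic point, and $C$ tends to
\begin{equation}
C_0=\frac{15\,(5x_s^2+1)}{16\pi\,x_s(2M+3)}\sqrt{\frac{M-x_s}{M-1}}\;\leq\;\frac{9}{8\pi}\;.
\label{C0}
\end{equation}
The inequality holds for every $M$ and every detuning (see \ref{appC}). In the 1D and 3D limits,
\begin{eqnarray}
C_0&=&\frac{9}{8\pi}\sqrt{1-\frac{2E}{3\tmu}}\qquad\qquad(M\to1)\;,\label{C1D}\\
C_0&=&\frac{15}{8\pi}\,\frac{E}{\tmu}\sqrt{1-\frac{4E}{5\tmu}}\qquad\;\;(M\gg1)\;.\label{C3D}
\end{eqnarray}

\subsection{\label{sidebands}Sideband spectrum}

Being linear, equations~(\ref{cme}) also hold for the field operators. They conserve $|b|^2+|A_+|^2-|A_-|^2$, so the first resonance is a beam splitter and the second a two-mode amplifier. Omitting phase factors, and writing $A_+=\hat a_+$ and $A_-=\hat a_-^\dagger$,
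\begin{eqnarray}
\hat b_1&=&\rme^{-G_+/2}\,\hat b_{\rm in}+\sqrt{1-\rme^{-G_+}}\;\hat a_{+,\rm in}\;,\nonumber\\
\hat b_{\rm out}&=&\rme^{G_-/2}\,\hat b_1+\sqrt{\rme^{G_-}-1}\;\hat a_{-,\rm in}^\dagger\;,\label{io}\\
\hat a_{-,\rm out}&=&\rme^{G_-/2}\,\hat a_{-,\rm in}+\sqrt{\rme^{G_-}-1}\;\hat b_1^\dagger\;.\nonumber
\end{eqnarray}
The sideband inputs come from the empty guide and are in the vacuum state. Let $\nu(\omega)$ be the occupation of the incident phonons, averaged over neighbouring modes of the trap. The atomic fluxes in the sidebands, per unit bandwidth $\rmd\omega/2\pi$, are then
\begin{equation}
\Ns_-=(\rme^{G_-}-1)(1+\nu\,\rme^{-G_+})\;,\qquad\Ns_+=(1-\rme^{-G_+})\,\nu\;.
\label{N}
\end{equation}
Whatever the value of $\nu$, the fraction $f$ of the beam found in the sidebands satisfies
\begin{equation}
f=\frac1\Fl\int(\Ns_++\Ns_-)\frac{\rmd\omega}{2\pi}\;\geq\;f_1=\frac1\Fl\int(\rme^{G_-}-1)\frac{\rmd\omega}{2\pi}\;.
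\label{f}
\end{equation}
Equality holds for $\nu=0$. Cooling the source therefore cannot bring $f$ below $f_1$.

The low flux limit provides a check. There $f_1$ tends to $f_0=\int(G_-/\Fl)\,\rmd\omega/2\pi$. Differentiating (\ref{res}) gives $\hbar\,\rmd\omega=V'(s+2y)(c/w)^2\,\rmd z_-$, so that over the whole band
\begin{equation}
f_0=\int_{z_s}^{R}\frac{g^2n}{\hbar^2w^2}\,\rmd z\;\sim\;\frac{\Lambda^2}{N_0}\;.
\label{f0}
\end{equation}
On the other hand, the golden rule gives for a single supersonic atom the emission rate $g^2nS/\hbar^2|v_{\rm g}-w_-|$, where $S=\hbar k^2/2m\omega$ is the structure factor and $v_{\rm g}$ the phonon group velocity. By (\ref{kin}), $S=(w-w_-)/(w+w_-)$ and $v_{\rm g}-w_-=wS$. The rate is thus $g^2n/\hbar^2w$, and its integral over the time of flight is precisely (\ref{f0}).

\section{\label{limits}Flux limitations for a monochromatic beam}

\subsection{\label{critical}Critical outcoupling rate}

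We call the beam monochromatic if $f$ stays below a small tolerance $\eta$. By (\ref{f0}), this first requires $N_0\gg\Lambda^2$. The function $f_1$ then increases with the flux, starting from $f_0$, and the condition $f_1=\eta$ defines a unique critical rate $\Gamma_{\rm lim}$.

To evaluate it, write $G_-(\omega)=G\,q(\omega)$, where $G$ is the largest gain in the band. The shape $q\leq1$ is continuous and does not depend on $\Fl$ or $N_0$ [see (\ref{GC})]. Convexity gives $\rme^{Gq}-1\leq q(\rme^G-1)$. Moreover, for any $\alpha>0$, $q$ exceeds $1-\alpha$ on an interval of finite length. Hence
\begin{equation}
K_\alpha\,\frac{\rme^{(1-\alpha)G}-1}{G}\;\leq\;\frac{f_1}{f_0}\;\leq\;\frac{\rme^G-1}{G}\;,
\label{sandwich}
\end{equation}
with $K_\alpha>0$ independent of $G$. At large gain, $\ln(f_1/f_0)$ is thus equivalent to $G$.

Since $\ln(1/f_0)=\ell+O(1)$, the tolerance is reached at $G=\ell\,[1+o(1)]$, provided that $|\ln\eta|\ll\ell$. We also choose $\eta\ell\ll1$, so that the depletion of the beam does not alter the gain before this point; $\eta=\ell^{-2}$ meets both conditions. Using (\ref{GC}) and letting the band fill $(0,E/\hbar)$, we find to leading order in $\ell$
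\begin{equation}
\Gamma_{\rm lim}=C_{\rm min}\,\frac{\omega_z}{\Lambda}\,\ln\frac{N_0}{\Lambda^2}\;,\qquad
C_{\rm min}=\inf_\omega C(x_-,\omega)\leq C_0\leq\frac{9}{8\pi}\;.
\label{lim}
\end{equation}
This establishes (\ref{new}). The new limit lies below (\ref{old}) by a factor of order $\Lambda^{2/3}/\ell$. The corresponding coupling strength is $\Omega\sim\omega_z\sqrt\ell$ instead of $\omega_z\Lambda^{1/3}$.

\subsection{\label{feedback}Feedback by the trapped phonons}

So far (\ref{lim}) is only a necessary condition, because the phonons do not escape. They are reflected by the trap, cross the BEC and meet the beam emitted on the other side. Let $\tau(\omega)\sim1/\omega_z$ be the travel time between their two turning points. According to (\ref{io}), each transit changes their occupation as
\begin{equation}
\nu\;\longrightarrow\;\rme^{G_--G_+}\,\nu+\rme^{G_-}-1\;.
\label{map}
\end{equation}
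The amplitudes of the axial modes therefore grow or decay at the rate $(G_--G_+)/2\tau$. This rate is of order $\Lambda\Gamma$, much faster than the depletion. Its sign does not depend on the coupling strength, since both exponents are proportional to $\Fl$.

As $x_-<x_+$, the sign is governed by the variation of $C$ with $x$. We show in \ref{appC} that
\begin{equation}
\partial_x\ln C(x,\omega)\leq\partial_x\ln C(x,0)\;,
\label{mono}
\end{equation}
and that the right-hand side has the sign of $M-M_{\rm c}(x)$, where
\begin{equation}
M_{\rm c}(x)=\frac{3x}{2}+\frac{x}{5x^2-1}
\label{Mc}
\end{equation}
increases from $M_{\rm c}(1)=7/4$. Two regimes result.

\textit{Stable regime.} For $M\leq7/4$, $C$ decreases with $x$ at every frequency. Then $G_+>G_-$ at every detuning, and all the modes of the band are damped. Starting from the ground state, $\nu$ rises to the fixed point of (\ref{map}), where (\ref{N}) gives
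\begin{equation}
\Ns_+=\Ns_-=(\rme^{G_-}-1)\,\frac{1-\rme^{-G_+}}{1-\rme^{-(G_+-G_-)}}\;.
\label{steady}
\end{equation}
By concavity of $1-\rme^{-G}$, the last factor is at most $G_+/(G_+-G_-)$. Let $B$ be the maximum of this ratio over the band; it is finite and independent of $\Fl$ and $N_0$. We then have at all times
\begin{equation}
f_1\leq f\leq2Bf_1\;.
\end{equation}
A constant factor does not affect the leading logarithm, so that (\ref{lim}) is also \textit{sufficient} in this regime. In addition, $C(x_-,\omega)\geq C(x_-,0)>C_0$ shows that $C_{\rm min}=C_0$. The limit is thus $C_0\,\omega_z\ell/\Lambda$, and by (\ref{C1D}) the constant $9/8\pi$ in (\ref{new}) is approached for slow beams in the 1D regime.

\textit{Unstable regime.} For $M>7/4$, the equation $M_{\rm c}(x_{\rm c})=M$ has one root $x_{\rm c}>1$. Expanding (\ref{res}) and (\ref{GC}) at low frequency, we get
\begin{equation}
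G_--G_+=\frac{\Lambda\Gamma}{\omega_z}\,\frac{\hbar\omega}{C_0^2}\,\frac{\rmd C_0}{\rmd E}+O(\omega^3)\;.
\label{madey}
\end{equation}
The net gain is the derivative of the emission probability with respect to the beam energy, as in Madey's theorem for free-electron lasers \cite{Madey}. It is positive for $x_s<x_{\rm c}$ or, using (\ref{sonic}), for
\begin{equation}
\delta>\delta_{\rm c}=\wperp\Big[M-\frac{5x_{\rm c}-1/x_{\rm c}}{4}\Big]\;.
\label{dc}
\end{equation}
For $M\gg1$ one finds $\hbar\delta_{\rm c}\simeq\tmu/6$, so that most of the outcoupling spectrum is concerned. There, a whole band of axial modes is unstable, however small $\Omega/\omega_z$ may be.

Iterating (\ref{map}) gives $\nu+1\geq\exp[j(G_--G_+)]$ after $j$ transits. With $t=j\tau$, the exponent is proportional to the number $N_{\rm L}=\Fl t$ of atoms extracted on one side:
\begin{equation}
j\,(G_--G_+)=\frac{\Lambda N_{\rm L}}{N_0}\,\frac{1}{\omega_z\tau}\Big[\frac{1}{C(x_-,\omega)}-\frac{1}{C(x_+,\omega)}\Big]\;.
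\end{equation}
In the unstable band, (\ref{N}) gives $\Ns_-\geq(1-\rme^{-G_-})(\nu+1)\geq G_-(\nu+1)/(1+G_-)$. For any rate below (\ref{lim}), $f$ therefore reaches the tolerance once this exponent is of order $\ell$. The monochromatic emission ends after the extraction of a fraction
\begin{equation}
\frac{N_{\rm L}}{N_0}=O\Big(\frac1\Lambda\ln\frac{N_0}{\Lambda^2}\Big)\;,
\label{fraction}
\end{equation}
which cannot be increased by lowering the flux.

\subsection{Orders of magnitude}

The experiment of \cite{Bernard} had $\omega_z/2\pi=27$~Hz, $\wperp/2\pi=330$~Hz, $\tmu/h=2.5$~kHz and $N_0=1.1\times10^5$. Thus $\Lambda\simeq93$ and $M\simeq8.6$. The limit (\ref{old}) was $8$~s$^{-1}$, at the detuning $\hbar\delta=0.08\,\tmu$, where (\ref{sonic}) and (\ref{C0}) give $x_s\simeq6.4$ and $C_0\simeq0.255$. At this rate, (\ref{GC}) yields a gain exponent of about $17$. Yet the beam carries only $\Fl h/\tmu\simeq350\simeq\rme^6$ atoms per mode of the amplified band. An exponent of $6$ is reached at about a third of that rate. The threshold (\ref{dc}) is $\delta_{\rm c}/2\pi\simeq0.5$~kHz.

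These figures are only indicative. For such parameters $\Lambda$ is moderate, $\ell\simeq2.5$ is too small for the logarithmic form (\ref{lim}), and much of the band lies above the transverse excitation frequencies. There is in any case no conflict with the measurements of \cite{Bernard}. They count the extracted atoms, and phonon emission leaves this number unchanged.

The model is best justified for $M\leq7/4$, where all the energies $\hbar\omega<E$ are below $\hbar\wperp$. At $M=7/4$, equation~(\ref{N0}) gives $N_0/\Lambda^2\simeq a_\perp/a\Lambda$, with $a_\perp=(\hbar/m\wperp)^{1/2}$. The regime studied here is then $1\ll\Lambda\ll a_\perp/a$.

\section{\label{conclusion}Conclusion and discussion}

We have obtained the phonon gain of a guided atom laser in closed form. It shows that, for an elongated source, the beam ceases to be monochromatic long before bound dressed states appear. The critical rate scales as $\omega_z\Lambda^{-1}\ln(N_0/\Lambda^2)$ rather than $\omega_z\Lambda^{-1/3}$, and it is attained for $M\leq7/4$. For larger chemical potentials and $\delta>\delta_{\rm c}$, no coupling is weak enough to keep the emission stationary.

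These results are the leading terms of a semiclassical expansion of the model (\ref{GPB})--(\ref{GPL}), and have not been compared with simulations. Sufficiency refers to the sidebands defined in section~\ref{hyp}. Noise at frequencies much lower than $\tmu/\hbar$, transverse excitations and the nonlinear stage beyond $\Gamma_{\rm lim}$ are not treated. The value $7/4$ is tied to the interpolation used for $U(n)$, whereas (\ref{G}) holds for any equation of state with $g>0$ and $s>0$. Phonon damping by a thermal cloud would give a finite threshold to the instability of section~\ref{feedback}.

Finally, the trap enters (\ref{G}) only through its slope at the resonances. Steeper walls beyond the sonic point should therefore raise the admissible flux in proportion. The most direct test of the theory would be an energy-resolved measurement of the beam, looking for the lower sideband (\ref{N}) and its exponential dependence on the rf power.

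\appendix

\section{\label{appA}Linearized quasi-1D model}

We derive here equations~(\ref{cme}) and (\ref{kappa}), in units where $\hbar=m=\tmu=1$. The small parameter is $\epsilon=1/\Lambda=\omega_z$.

\subsection{Bogoliubov equations}

In (\ref{GPB}) and (\ref{GPL}) we replace each field by $\rme^{-\rmi Et}(\phi+u\,\rme^{-\rmi\omega t}+v^*\rme^{\rmi\omega t})$, where $\phi$ now denotes the background. We introduce the column vectors
\begin{equation}
\Psi=(u_{\rm B},v_{\rm B},u_{\rm L},v_{\rm L})^{\rm T}\;,\qquad\chi=(\phib,\phib^*,\phil,\phil^*)^{\rm T}\;.
\end{equation}
The density fluctuation at frequency $\omega$ is $\chi^\dagger\Psi$. To first order,
\begin{equation}
-\frac12\Psi''+\Big(W+g\,\chi\chi^\dagger-\frac\Omega2X\Big)\Psi=0\;.
\label{BdG}
\end{equation}
Here $X$ exchanges the labels B and L, and
\begin{equation}
W={\rm diag}\,(W_{\rm B}-\omega,\;W_{\rm B}+\omega,\;W_{\rm L}-\omega,\;W_{\rm L}+\omega)\;,
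\end{equation}
with $W_{\rm B}=V+U-1$ and $W_{\rm L}=U-E$. The matrix in (\ref{BdG}) is Hermitian, so the current ${\rm Im}\,(\Psi^\dagger\Psi')$ is conserved.

The background varies over the length $1/\epsilon$. To leading order, $W_{\rm B}=0$ and $\phib=\sqrt n$ inside the BEC, and $\phil=(\Fl/w)^{1/2}\exp(\rmi\int w\,\rmd z)$ beyond $z_E$. From (\ref{flux}) and $\Omega=O(\epsilon)$, we have $g|\phil|^2=O(\epsilon)$, while $g|\phib|^2=O(1)$.

\subsection{Channels and resonances}

At order $\epsilon^0$ the B and L components decouple. In terms of Pauli matrices, the B block is $c^2(1+\sigma_x)-\omega\sigma_z$, with eigenvalues $c^2(1\pm y)$. The positive one is a closed channel. The negative one equals $-k^2/2$ and describes the phonon. Its real unit eigenvector $(e_1,e_2)$ has $\langle\sigma_x\rangle=-1/y$, so that
\begin{equation}
(e_1+e_2)^2=1-\frac1y=\frac{k^2}{2c^2y}\;.
\label{S}
\end{equation}
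The components $u_{\rm L}$ and $v_{\rm L}$ are the two other open channels, with wave numbers $w_+$ and $w_-$.

The only terms of order $\epsilon^{1/2}$ are the products $g\phib\phil$ and their conjugates. They couple a phonon of wave number $\pm k$ to $u_{\rm L}$ at $\pm k+w$, and to $v_{\rm L}$ at $\pm k-w$. A resonance thus requires $k=|w_\pm-w|$ or $k=w_\pm+w$. The second case is excluded, because
\begin{equation}
k^2<2\omega=|w_\pm^2-w^2|\leq(w_\pm+w)^2\;.
\end{equation}
The first case is (\ref{res}). It involves the three waves
\begin{eqnarray}
(u_{\rm B},v_{\rm B})=(e_1,e_2)\,\frac{b}{\sqrt k}\,\rme^{\rmi\int k\,\rmd z}\;,\nonumber\\
u_{\rm L}=\frac{A_+}{\sqrt{w_+}}\,\rme^{\rmi\int w_+\rmd z}\;,\qquad
v_{\rm L}=\frac{A_-}{\sqrt{w_-}}\,\rme^{-\rmi\int w_-\rmd z}\;.
\label{waves}
\end{eqnarray}
The field contains $v_{\rm L}^*$, so all three travel outwards and their input values are set at small $z$. Their total current is $|b|^2+|A_+|^2-|A_-|^2$.

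Inserting (\ref{waves}) in (\ref{BdG}) and projecting on each channel gives (\ref{cme}), with
\begin{equation}
\kappa_\pm^2=g^2n\,\frac{(e_1+e_2)^2}{k}\,\frac{\Fl}{w\,w_\pm}\;.
\end{equation}
At resonance $w\,w_\pm=c^2=gn$, and (\ref{S}) leads to the first formula of (\ref{kappa}). For the second, we use $\partial_Uw=-1/w$, $\partial_Uw_\pm=-1/w_\pm$ and $k\,\partial_Uk=s(1/y-1)$. At resonance,
\begin{equation}
\partial_U\Delta_\pm=\pm\Big(\frac1w-\frac1{w_\pm}\Big)-\partial_Uk=\frac{k}{c^2}+\frac{sk}{2c^2y}\;,
\end{equation}
and it remains to multiply by $\rmd U/\rmd z=-V'$.

\subsection{Size of the neglected terms}

In the equations for the amplitudes, every term is a slowly varying coefficient multiplied by a phase factor $\exp(\rmi\int\Delta\,\rmd z)$. We examine them in turn.
\begin{enumerate}
\item A term of order $\epsilon^{1/2}$ whose mismatch does not vanish is removed by an integration by parts. This changes the amplitudes by $O(\epsilon^{1/2})$ and generates terms of order $\epsilon$. The closed channel is eliminated in the same way.
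\item The other terms of order $\epsilon$ come from $g\phil^2$, $g|\phil|^2$, the rf coupling, the gradients of the background and its slow depletion. They act over the length $1/\epsilon$. Those that are diagonal give finite phase shifts, but conserve the current and hence the moduli.
\item The off-diagonal terms of order $\epsilon$ all oscillate, since no two of the wave numbers $\pm k$, $\pm w_+$, $\pm w_-$ differ identically by $0$ or $2w$. Their mismatch has at most isolated zeros. A simple zero contributes $O(\epsilon^{1/2})$ and a double zero $O(\epsilon^{1/3})$. This covers the direct rf outcoupling of the phonons.
\item The turning points and the edge of the BEC are layers of width $\epsilon^{-1/3}$, and they contain no resonance (\ref{res}) for $\omega$ in the band. At a turning point, a wave of unit flux has an amplitude $O(\epsilon^{-1/6})$. The terms of order $\epsilon$ then contribute at most $\epsilon\times\epsilon^{-1/3}\times\epsilon^{-1/3}=\epsilon^{1/3}$. At the edge, the Thomas-Fermi potential is in error by $O(\epsilon^{2/3})$, which again contributes $O(\epsilon^{1/3})$.
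\item Each resonance has a width $\epsilon^{-1/2}$. Across it, $\kappa_\pm$ is constant and $\Delta_\pm$ linear, up to relative corrections $O(\epsilon^{1/2})$.
\end{enumerate}
All the corrections to the moduli thus vanish as $\Lambda\to\infty$. Outside the two resonances the channels evolve independently. In particular the phonon, whose channel closes at $V=1+\omega$, is totally reflected there.

\section{\label{appB}Passage through a resonance}

We recall the classical solution of the linear crossing \cite{Rosenbluth,Zener} for both signs in (\ref{cme}). Put $\xi=z-z_\pm$ and $\Delta_\pm=-\beta\xi$, where $\beta>0$ by (\ref{kappa}). Eliminating $A_\pm$ gives
\begin{equation}
b''+\rmi\beta\xi\,b'\pm\kappa_\pm^2\,b=0\;.
\end{equation}
With $\zeta=-\rme^{-\rmi\pi/4}\sqrt\beta\,\xi$ and $\lambda=\pm\kappa_\pm^2/\beta$, this becomes $b_{\zeta\zeta}-\zeta b_\zeta+\rmi\lambda b=0$. Consider the solution
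\begin{equation}
b=\rme^{\zeta^2/4}D_{\rmi\lambda}(\zeta)\;,
\end{equation}
where $D_{\rmi\lambda}$ is the parabolic cylinder function. We use its standard expansions \cite{WW}.

For $\xi\to-\infty$, $\arg\zeta=-\pi/4$ and $b\simeq\zeta^{\rmi\lambda}$. Hence $|b|\to\rme^{\pi\lambda/4}$ and $b'\to0$, which means that there is no input in the sideband. For $\xi\to+\infty$, $\arg\zeta=3\pi/4$. The expansion then contains the additional term $\zeta^{-1-\rmi\lambda}\rme^{\zeta^2/2}$, whose modulus tends to zero, so that $|b|\to\rme^{-3\pi\lambda/4}$. Altogether,
\begin{equation}
\Big|\frac{b(+\infty)}{b(-\infty)}\Big|^2=\rme^{-2\pi\lambda}=\rme^{\mp G_\pm}\;.
\end{equation}
The conservation of $|b|^2\pm|A_\pm|^2$ fixes the moduli of the other elements of the transfer matrix, which gives (\ref{io}).

\section{\label{appC}Properties of the function $C(x,\omega)$}

Inside the BEC, $4an=x^2-1$ and $x-1=(M-1)(1-z^2/R^2)$. Integrating over $z$,
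\begin{equation}
N_0=\frac{2R}{15a}\,(M-1)(2M+3)\;,\qquad R^2=\frac{2\hbar\Lambda}{m\omega_z}\;.
\label{N0}
\end{equation}
With (\ref{eos}), it follows that
\begin{equation}
gN_0=\frac{4\tmu R\,(2M+3)}{15\,x}\;,\qquad V'=\frac{2\tmu}{R}\sqrt{\frac{M-x}{M-1}}\;.
\end{equation}
Substituting in (\ref{G}) yields (\ref{GC}). We write $Q=x(s+2y)$, whose value at $\omega=0$ is $Q_0=(5x^2+1)/2x$.

To bound $C_0$, let $r=(x-1)/(M-1)\in[0,1]$. Since $Q_0\leq(5x+1)/2$,
\begin{equation}
C(x,0)\leq\frac{9}{8\pi}\,\sqrt{1-r}\;\,\frac{1+\frac56\,r\,(M-1)}{1+\frac25\,(M-1)}\;.
\end{equation}
Now $\sqrt{1-r}\leq1$ and $\frac56\,r\sqrt{1-r}\leq5/(9\sqrt3)<2/5$. This proves the inequality in (\ref{C0}).

Next, (\ref{eos}) and (\ref{disp}) give
\begin{equation}
\partial_xQ=\frac{1-x^{-2}}{2}+2y-2\Big(y-\frac1y\Big)\frac{x^2+1}{x^2-1}\;\leq\;\frac{1-x^{-2}}{2}+\frac2y\;\leq\;\partial_xQ_0\;.
\end{equation}
As $\partial_xQ_0>0$ and $Q\geq Q_0$, we obtain $\partial_x\ln Q\leq\partial_x\ln Q_0$, which is (\ref{mono}). Finally,
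\begin{equation}
\partial_x\ln C(x,0)=\frac{5x^2-1}{x\,(5x^2+1)}-\frac{1}{2(M-x)}
\end{equation}
has the sign of $M-M_{\rm c}(x)$, with $M_{\rm c}$ given by (\ref{Mc}). The derivative of $M_{\rm c}$ is $3/2-(5x^2+1)/(5x^2-1)^2$, which is at least $9/8$ for $x\geq1$.

\end{document}
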